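\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lc}{lc}

\title{Gelfand-Kirillov dimensions of simple modules\\ over quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent McConnell and Pettit raised the problem of finding the Gelfand-Kirillov dimensions of the simple modules over a quantum torus. We determine which patterns of values can occur. Over an algebraically closed field which is not algebraic over a finite field, every nonempty finite set of positive integers is the set of codimensions of the simple modules over some quantum torus. The torus can be chosen simple whenever the set contains $1$.

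We deduce this from a complete solution of the problem for the quantum tori whose parameters, apart from roots of unity, are multiplicatively independent. The answer is read off from the dominating sets of a graph. For quantum affine spaces with the same parameters, we show that the dimensions always form an interval.
\end{abstract}

\section{Introduction}

Our ground field $\K$ is algebraically closed, of any characteristic. Modules are right modules and $\GKdim$ denotes Gelfand-Kirillov dimension over $\K$.

Let $I=\{1,\ldots,n\}$ with $n\geq 1$, and let $\q=(q_{ij})$ be a matrix over $\K^\times$ with $q_{ii}=q_{ij}q_{ji}=1$. The \emph{quantum torus} $A=\K_\q[x_1^{\pm1},\ldots,x_n^{\pm1}]$ of rank $n$ has relations $x_ix_j=q_{ij}x_jx_i$. The ideals of $A$ are governed by its centre, but they say little about its simple modules, since $A$ is very often a simple ring. The first invariant available for telling these modules apart is their growth. McConnell and Pettit \cite[Section 6]{MP} took up the question of which Gelfand-Kirillov dimensions they can have.

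We record the answer in terms of codimension, setting
\[
\mc{C}(A):=\{\,n-\GKdim M \mid M \text{ is a simple $A$-module}\,\}.
\]
Brookes \cite{Brookes} proved that the Krull dimension of $A$ is the largest rank of a commutative subtorus and that it bounds the codimension of every nonzero finitely generated module. Much of what is known beyond this bound concerns the two extremes.
\begin{itemize}
\item If $A$ has Krull dimension $1$, then $\mc{C}(A)=\{1\}$ \cite{MP}.
\item If $A$ is simple of Krull dimension $n-1$, then $\mc{C}(A)\subseteq\{1,n-1\}$. This dichotomy is due to Gupta \cite{GuptaDichotomy}. He treats Krull dimension $n-1$ further in \cite{GuptaReps}, where he also comments on the difficulty of the remaining cases.
\end{itemize}
In between, Gupta \cite{GuptaModules} has constructed nonholonomic simple modules, and Gupta and Arunachalam \cite{GA} have restricted the possible values when the group generated by the $q_{ij}$ has large rank. These results leave open what shape $\mc{C}(A)$ can have in general.

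We shall see that the gap in Gupta's dichotomy is the first case of a combinatorial rule. Stating the rule requires two definitions.

\begin{definition}
The \emph{graph} $G$ of $\q$ has vertex set $I$, with $i$ and $j$ adjacent when $q_{ij}$ is not a root of unity. We say that $\q$ has \emph{independent parameters} if the scalars $q_{ij}$, with $i<j$ adjacent, are multiplicatively independent.
\end{definition}

\begin{definition}
A subset $S$ of $I$ is \emph{dominating} if every vertex outside $S$ has a neighbour in $S$. We write $G[S]$ for the induced subgraph on $S$, and $c(S)$ and $z(S)$ for its numbers of connected components and of isolated vertices. The \emph{range} of $S$ is the set of integers $r$ such that
\[
\min\{z(S)+1,\ c(S)\}\leq r\leq c(S).
\]
\end{definition}

We prove that if $\q$ has independent parameters, then $\mc{C}(A)$ is the union of the ranges of the dominating sets of $G$ (Theorem \ref{formula}). The graph is arbitrary, so there is no restriction on the Krull dimension.

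For example, let $G$ be the complete tripartite graph with parts of sizes $1$, $3$ and $5$. A dominating set either is one of the parts or induces a connected subgraph. Hence the simple modules over this simple torus of rank $9$ have dimensions exactly $4$, $6$ and $8$, although Brookes's bound allows every value from $4$ to $8$. If instead $G$ consists of three disjoint edges, then the dimensions are $3$, $4$ and $5$.

Our main result, Theorem \ref{main}, says that the sets $\mc{C}(A)$ are precisely the nonempty finite sets of positive integers, provided that $\K$ is not algebraic over a finite field. In particular, every finite pattern of gaps occurs among the dimensions of the simple modules over some simple quantum torus.

To restrict the dimension of a simple module, we study the sets of generators over which it is torsion-free. These behave like the algebraically independent subsets of a field extension. Measuring dimension in this way, and recognising induced modules from it, are ideas of Brookes and Groves \cite{BG}. We combine an exchange property for these sets with a determinant argument, which is an elementary relative of Brookes's theorem. The converse direction uses tensor products and induction, as do the constructions in \cite{GuptaModules,GuptaReps}. The point there is to induce from suitable subtori which are not generated by subsets of the $x_i$.

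Section \ref{general} develops the tools which restrict dimensions. We then construct simple modules, first in rank two (Section \ref{ranktwo}) and then in any rank (Section \ref{induction}). Nothing in these three sections assumes independence. We prove the formula for $\mc{C}(A)$ in Section \ref{tori}, treat quantum affine spaces in Section \ref{affine}, and obtain the main result in Section \ref{sets}.

We do not obtain a formula for $\mc{C}(A)$ when the parameters satisfy arbitrary multiplicative relations. For such $\q$, our methods give only the restriction in Proposition \ref{determinant} and the construction in Proposition \ref{construction}.

\section{General results on simple modules over quantum tori}\label{general}

Set $\Gamma=\Z^n$, with standard basis $e_1,\ldots,e_n$, and write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ for $\alpha\in\Gamma$. Then $x^\alpha x^\beta=\lambda(\alpha,\beta)x^\beta x^\alpha$, where
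\begin{equation}\label{lambda}
\lambda(\alpha,\beta)=\prod_{i<j}q_{ij}^{\,\alpha_i\beta_j-\alpha_j\beta_i}.
\end{equation}
For a subgroup $\Sigma$ of $\Gamma$, let $A_\Sigma$ be the span of the $x^\alpha$ with $\alpha\in\Sigma$. For $X\subseteq I$, let $A_X$ be the subalgebra generated by the $x_i^{\pm1}$ with $i\in X$. These algebras are noetherian domains. The \emph{quantum affine space} $A^+$ is the noetherian subalgebra generated by $x_1,\ldots,x_n$.

We use two standard facts. First, $\End_A(M)=\K$ for every simple $A$-module $M$, by the Nullstellensatz for constructible algebras \cite[Theorem 9.4.21]{MR}. Secondly, $A$ is simple if and only if no nonzero $\gamma\in\Gamma$ satisfies $\lambda(\gamma,\Gamma)=1$ \cite[Proposition 1.3]{MP}.

\subsection{Computing dimensions}

The following description of dimension is known \cite{BG}. We include a proof since we also need the comparison with $A^+$.

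\begin{lemma}\label{dimension}
Let $M=mA$ be a nonzero cyclic module. Then $\GKdim_A M$ and $\GKdim_{A^+}mA^+$ are both equal to the largest size of a subset $X$ of $I$ such that no nonzero element of $A_X$ annihilates $m$.
\end{lemma}

\begin{proof}
Let $F_d$ be the span of the $x^\alpha$ with $\sum|\alpha_i|\leq d$, and let $F_d^+=F_d\cap A^+$. Right multiplication by $(x_1\cdots x_n)^d$ embeds $mF_d$ in $mF^+_{(n+1)d}$, so the two dimensions agree. They are clearly at least $|X|$ for every $X$ as in the statement.

Order the monomials of $A^+$ by degree and then lexicographically. The exponents of the leading monomials of the nonzero elements of $A^+$ which annihilate $m$ form a set $E\subseteq\N^n$ with $E+\N^n\subseteq E$. The elements $mx^\alpha$ with $\alpha\in\N^n\setminus E$ and $\sum\alpha_i\leq d$ form a basis of $mF_d^+$. Their number grows polynomially in $d$, of degree equal to the largest size of a set $X$ which supports no element of $E$. For such an $X$, no nonzero element of $A_X\cap A^+$ annihilates $m$. Multiplying on the right by monomials, we see that the same holds for $A_X$.
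\end{proof}

Since $A$ is not a division ring, no simple module is isomorphic to $A$. Lemma \ref{dimension} therefore gives
\begin{equation}\label{trivialbound}
\emptyset\neq\mc{C}(A)\subseteq\{1,\ldots,n\}.
\end{equation}
The next lemma will allow us to discard roots of unity.

\begin{lemma}\label{powers}
Let $R$ be $A$ or $A^+$, let $e\geq1$, and let $R'$ be the span of those monomials of $R$ whose exponents lie in $e\Gamma$. Then the simple modules over $R$ and over $R'$ have the same set of Gelfand-Kirillov dimensions.
\end{lemma}

\begin{proof}
The monomials $x^\alpha$ with $0\leq\alpha_i<e$ form a basis of $R$ over $R'$. Each of them normalises $R'$ through an automorphism which rescales the generators. Twisting by such an automorphism preserves dimension, and a finitely generated $R$-module has the same dimension over $R$ as over $R'$.

A simple module $M$ over a finite normalising extension of $R'$ is semisimple of finite length over $R'$ \cite[Section 10.1]{MR}. If $N$ is a simple $R'$-submodule of the simple $R$-module $M$, then $M=\sum_\alpha Nx^\alpha$, so that $\GKdim M=\GKdim N$.

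Conversely, let $N$ be a simple $R'$-module. Then $N\otimes_{R'}R$ is a finite direct sum of twists of $N$ over $R'$. Each of its simple $R$-quotients therefore has dimension $\GKdim N$.
\end{proof}

\subsection{Free sets of generators}

Fix a simple $A$-module $M$. For $X\subseteq I$, the set $\mc{E}_X=A_X\setminus\{0\}$ is an Ore set in $A_X$ which is stable under conjugation by monomials, so it is an Ore set in $A$. The $\mc{E}_X$-torsion elements of $M$ thus form an $A$-submodule, and $M$ is either torsion or torsion-free over $A_X$. We write $D_X$ for the division ring of fractions of $A_X$.

\begin{definition}
A subset $X$ of $I$ is \emph{free} for $M$ if $M$ is torsion-free over $A_X$. For $Y\subseteq I$, let $\rho(Y)$ be the largest size of a free subset of $Y$. A \emph{base} is a free set of size $\rho(I)$.
\end{definition}

By Lemma \ref{dimension}, we have $\rho(I)=\GKdim M$. When $X$ is free, $M$ embeds in its localisation $M\mc{E}_X^{-1}$, which is a right vector space over $D_X$.

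\begin{lemma}\label{finite}
Let $X$ be a free subset of $Y$ of size $\rho(Y)$. Then every cyclic $A_Y\mc{E}_X^{-1}$-submodule of $M\mc{E}_X^{-1}$ is finite-dimensional over $D_X$.
\end{lemma}

\begin{proof}
Let $y\in Y\setminus X$. As $M$ is torsion over $A_{X\cup\{y\}}$, each element of $M\mc{E}_X^{-1}$ generates a proper quotient of the skew Laurent ring generated by $D_X$ and $x_y^{\pm1}$. Such a quotient is finite-dimensional over $D_X$. Hence $\sum_{t\in\Z}Lx_y^t$ is finite-dimensional whenever the subspace $L$ is. Starting from a line, apply this once for each $y\in Y\setminus X$.
\end{proof}

We can now prove the exchange property.

\begin{lemma}\label{exchange}
Suppose that $\rho(Y\cup\{j\})>\rho(Y)$. Then $M$ has a nonzero $A_Y$-submodule $N$ such that the sum $\sum_{t\in\Z}Nx_j^t$ is direct. Consequently, $X'\cup\{j\}$ is free for every free subset $X'$ of $Y$.
\end{lemma}

\begin{proof}
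A free subset of $Y\cup\{j\}$ of largest size has the form $X\cup\{j\}$, where $X\subseteq Y$ and $|X|=\rho(Y)$. Set $B=A_Y\mc{E}_X^{-1}$. By Lemma \ref{finite}, $M\mc{E}_X^{-1}$ contains a simple $B$-submodule $L$ which is finite-dimensional over $D_X$. Since $x_j$ normalises $B$, each $Lx_j^t$ is also a simple $B$-submodule.

Suppose that the sum of the $Lx_j^t$ is not direct, and take $T\geq1$ least such that $L+Lx_j+\cdots+Lx_j^T$ is not direct. By simplicity, $Lx_j^T$ lies in $L+\cdots+Lx_j^{T-1}$, so this finite-dimensional space is stable under $x_j$. For $0\neq m\in L\cap M$, the vectors $mx_j^t$ with $t\geq0$ are then linearly dependent over $D_X$. Clearing denominators gives a nonzero element of $A_{X\cup\{j\}}$ which annihilates $m$. This contradicts the freeness of $X\cup\{j\}$, so we may take $N=L\cap M$.

Finally, let $X'\subseteq Y$ be free and let $0\neq m\in N$. If $m\sum_t b_tx_j^t=0$ with $b_t\in A_{X'}$, then each $mb_t$ is zero and hence so is each $b_t$. Thus $M$ is not torsion over $A_{X'\cup\{j\}}$.
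\end{proof}

\begin{proposition}\label{support}
There exist $S\subseteq I$ and a simple $A_S$-module $N$ such that
\begin{enumerate}[(i)]
\item $M\cong N\otimes_{A_S}A$ and $n-\GKdim M=|S|-\GKdim N$;
\item every element of $S$ is omitted by some base of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
If every element of $I$ is omitted by some base of $M$, take $S=I$. Otherwise there is $j$ such that $Y=I\setminus\{j\}$ satisfies $\rho(Y)=\rho(I)-1$. Take $N$ as in Lemma \ref{exchange}. The direct sum of the $Nx_j^t$ is a nonzero $A$-submodule, so it equals $M$, and $M\cong N\otimes_{A_Y}A$.

A proper nonzero submodule of $N$ would induce a proper nonzero submodule of $M$, so $N$ is simple. A subset of $Y$ is free for $N$ exactly when it is free for $M$, so $\GKdim N=\GKdim M-1$. The result follows by induction on $n$.
\end{proof}

\subsection{A restriction on the complement of a base}

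\begin{proposition}\label{determinant}
Let $X$ be a base of $M$ and let $H$ be the subgroup of $\K^\times$ generated by the $q_{uv}$ with $u\in X$ and $v\in I$. If $i,j\in I\setminus X$, then some positive power of $q_{ij}$ lies in $H$.
\end{proposition}

\begin{proof}
Set $D=D_X$. For $b\in\mc{E}_X$, let $\lc(b)\in\K^\times/H$ be the class of the coefficient of its lexicographically largest monomial. This map is multiplicative, so it extends to a homomorphism $\lc\colon D^\times\to\K^\times/H$. The automorphisms $\sigma_l(b)=x_l^{-1}bx_l$ of $D$, for $l\in I$, multiply each monomial of $A_X$ by an element of $H$. Hence $\lc\circ\,\sigma_l=\lc$.

By Lemma \ref{finite}, $W=M\mc{E}_X^{-1}$ has finite dimension $d\geq1$ over $D$. Composing the Dieudonn\'e determinant \cite{Dieudonne} with $\lc$ gives a homomorphism
\[
\delta\colon\GL_d(D)\longrightarrow\K^\times/H
\]
which is trivial on elementary matrices and sends $\operatorname{diag}(b_1,\ldots,b_d)$ to $\prod_t\lc(b_t)$. These matrices generate $\GL_d(D)$, so $\delta(\sigma_l(P))=\delta(P)$ for all $P$ and $l$.

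Write a basis of $W$ as a row $\mathbf{w}$. Each $x_l$ acts bijectively and $\sigma_l$-semilinearly, so $\mathbf{w}x_l=\mathbf{w}P_l$ for some $P_l\in\GL_d(D)$. Then $\mathbf{w}x_ix_j=\mathbf{w}P_j\sigma_j(P_i)$, and the relation $x_ix_j=q_{ij}x_jx_i$ becomes
\[
P_j\,\sigma_j(P_i)=q_{ij}\,P_i\,\sigma_i(P_j).
\]
Applying $\delta$ gives $q_{ij}^d\in H$.
\end{proof}

\section{Simple modules in the rank two case}\label{ranktwo}

Our constructions start from a module in rank two which can be distinguished from its twists by outer rescalings of the generators. Let $T$ be the quantum torus with generators $U^{\pm1},V^{\pm1}$ and relation $UV=pVU$, where $p$ is not a root of unity. The element $1-U-V$ is not a unit, so $T/(1-U-V)T$ has a simple quotient $L$. Let $w\in L$ be the image of $1$, so that $w(U+V)=w$.

\begin{lemma}\label{plane}
The module $L$ is torsion-free over $\K[U^{\pm1}]$ and satisfies $\End_T(L)=\K$. If $a,b\in\K^\times$ and some nonzero $w'\in L$ satisfies $w'(aU+bV)=w'$, then $a$ and $b$ are integer powers of $p$.
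\end{lemma}

\begin{proof}
If $L$ is not torsion-free, then it contains an eigenvector $f$ of $U$. The vectors $fV^t$, for $t\in\Z$, are eigenvectors with distinct eigenvalues, and they span $L$. Let $t$ be the largest exponent occurring in $w$. Then $fV^{t+1}$ occurs in $wV$ but not in $w(1-U)$, which is absurd.

It follows that $L$ embeds in its localisation, which is the one-dimensional space $w\,\K(U)$. There we have
\[
wg(U)V=wVg(pU)=w(1-U)g(pU)\quad\text{for all }g\in\K(U).
\]
Writing $w'=wg(U)$, the equation for $w'$ becomes
\[
(1-aU)\,g(U)=b\,(1-U)\,g(pU).
\]
Comparing lowest terms at $U=0$ gives $b\in p^{\Z}$, and comparing highest terms at infinity gives $a\in bp^{\Z}$. When $a=b=1$, we get $g(U)=g(pU)$, so $g$ is constant. Every endomorphism of $L$ therefore multiplies $w$ by a scalar.
\end{proof}

\section{Simple modules induced from subtori}\label{induction}

We return to an arbitrary quantum torus $A$. The \emph{centraliser} of a subgroup $\Sigma$ of $\Gamma$ is the set of $\gamma\in\Gamma$ with $\lambda(\gamma,\Sigma)=1$.

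\begin{proposition}\label{construction}
Let $\Sigma$ be a direct summand of $\Gamma$ which contains its centraliser. Suppose that $\Sigma$ has a basis
\[
\varepsilon_1,\ldots,\varepsilon_z,\ u_1,v_1,\ldots,u_s,v_s\qquad(z,s\geq0)
\]
such that no $p_l:=\lambda(u_l,v_l)$ is a root of unity, while $\lambda$ is trivial on all other pairs of basis vectors. Then $A$ has a simple module of dimension $n-z-s$, generated by an element $m$ such that $m(x^{u_l}+x^{v_l})=m$ for all $l$.
\end{proposition}

\begin{proof}
Let $T_l$ be the rank two torus generated by $U_l=x^{u_l}$, $V_l=x^{v_l}$ and their inverses. Let $L_l$ and $w_l$ be the corresponding module and generator from Section \ref{ranktwo}. The algebra $A_\Sigma$ is the tensor product of the $T_l$ and the Laurent polynomial ring in the $x^{\varepsilon_h}$. Make $N=L_1\otimes\cdots\otimes L_s$ into an $A_\Sigma$-module by letting each $x^{\varepsilon_h}$ act as $1$. Since $\End_{T_l}(L_l)=\K$ for all $l$, the density theorem shows that $N$ is simple. Set
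\[
M=N\otimes_{A_\Sigma}A=\bigoplus_{\gamma\in\Gamma/\Sigma}Nx^\gamma,\qquad m=(w_1\otimes\cdots\otimes w_s)\otimes1.
\]

Suppose that $Nx^\gamma\cong N$ as $A_\Sigma$-modules. We claim that $\gamma\in\Sigma$. The element $x^{\varepsilon_h}$ acts on $Nx^\gamma$ as $\lambda(\gamma,\varepsilon_h)$, so this scalar is $1$. Moreover,
\[
mx^\gamma\bigl(\lambda(\gamma,u_l)^{-1}U_l+\lambda(\gamma,v_l)^{-1}V_l\bigr)=mx^\gamma.
\]
As a $T_l$-module, $N$ is a direct sum of copies of $L_l$, so $L_l$ contains a nonzero vector satisfying the same equation. By Lemma \ref{plane}, there are integers $a_l,b_l$ with $\lambda(\gamma,u_l)=p_l^{a_l}$ and $\lambda(\gamma,v_l)=p_l^{b_l}$. Now $\gamma+\sum_l(a_lv_l-b_lu_l)$ centralises $\Sigma$ and hence lies in $\Sigma$, proving the claim.

The summands $Nx^\gamma$ are therefore pairwise nonisomorphic simple $A_\Sigma$-modules. Any nonzero submodule of $M$ contains one of them, and the monomials permute them transitively. Thus $M$ is simple.

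Extend the given basis of $\Sigma$ to a basis of $\Gamma$, and apply Lemma \ref{dimension} to the corresponding generators of $A$. A free set contains no $\varepsilon_h$ and at most one member of each pair $u_l,v_l$. On the other hand, the $u_l$ together with the basis vectors outside $\Sigma$ form a free set, by Lemma \ref{plane} and the direct sum decomposition of $M$. Hence $\GKdim M=n-z-s$.
\end{proof}

\section{Simple modules over quantum tori with independent parameters}\label{tori}

Suppose now that $\q$ has independent parameters, with graph $G$. Replacing each $x_i$ by $x_i^e$ replaces $q_{ij}$ by $q_{ij}^{e^2}$, which affects neither the graph nor the independence. By Lemma \ref{powers}, we may therefore assume in this section and the next that
\[
q_{ij}=1\quad\text{whenever $i$ and $j$ are not adjacent.}
\]
By \eqref{lambda}, the only root of unity among the values of $\lambda$ is then $1$, and
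\begin{equation}\label{commute}
\lambda(\gamma,\eta)=1\iff \gamma_i\eta_j=\gamma_j\eta_i\ \text{ for every edge $\{i,j\}$ of $G$.}
\end{equation}

\subsection{From simple modules to dominating sets}

\begin{proposition}\label{necessary}
Every element of $\mc{C}(A)$ lies in the range of a dominating set.
\end{proposition}

\begin{proof}
Let $M$ be a simple module of codimension $r$, and take $S$ and $N$ as in Proposition \ref{support}. Below, free sets, bases and $\rho$ all refer to $N$. The complement in $S$ of any base has $r$ elements.

Suppose that some $j\notin S$ has no neighbour in $S$. Then $x_j$ commutes with $A_S$, so left multiplication by $x_j$ on the second factor is an endomorphism of $M=N\otimes_{A_S}A$. It sends $N\otimes1$ to $N\otimes x_j$, so it is not a scalar. This is impossible, and so $S$ is dominating.

Call two distinct elements of $S$ \emph{linked} if every base contains at least one of them. Adjacent vertices $i,j\in S$ are linked. Indeed, if a base omitted both, then Proposition \ref{determinant}, applied to $A_S$, would express a positive power of $q_{ij}$ in terms of the other parameters.

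We claim that if $i,j,l$ are distinct, and $j$ is linked to both $i$ and $l$, then $i$ is linked to $l$. Suppose instead that a base $X$ omits $i$ and $l$. Then $j\in X$. The set $Y=S\setminus\{i,j\}$ contains no base, whereas $Y\cup\{i\}=S\setminus\{j\}$ contains one by Proposition \ref{support}(ii). Hence $\rho(Y\cup\{i\})>\rho(Y)$. By Lemma \ref{exchange}, the set $(X\setminus\{j\})\cup\{i\}$ is free. It is a base omitting both $j$ and $l$, a contradiction.

It follows that any two vertices in the same component of $G[S]$ are linked. A base therefore omits at most one vertex of each component, and $r\leq c(S)$.

If $j$ is isolated in $G[S]$, then $x_j$ is central in $A_S$ and acts on $N$ as a scalar, so $j$ lies in no free set. Hence $r\geq z(S)$, which finishes the proof when $G[S]$ has no edges. Otherwise the set $S'$ of nonisolated vertices of $G[S]$ is nonempty, and $N$ is simple as an $A_{S'}$-module. By \eqref{trivialbound}, $S'$ is not free, so $r\geq z(S)+1$.
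\end{proof}

\subsection{From dominating sets to simple modules}

\begin{proposition}\label{sufficient}
The range of every dominating set is contained in $\mc{C}(A)$.
\end{proposition}

\begin{proof}
Let $r$ lie in the range of a dominating set $S$. Let $Z$ be the set of isolated vertices of $G[S]$, and put $s=r-|Z|$. If $G[S]$ has no edges, then $s=0$. Otherwise $s$ lies between $1$ and the number of components with at least two vertices. In that case, distribute these components into $s$ nonempty families, with unions $S_1,\ldots,S_s$, and mark one vertex in each of these components.

Define $u_l,v_l\in\Gamma$ to vanish outside $S_l$, with
\[
(u_l)_i=1,\qquad (v_l)_i=\begin{cases}2&\text{if $i$ is marked,}\\ 1&\text{otherwise,}\end{cases}\qquad\text{for }i\in S_l.
\]
Let $\Sigma$ be generated by these vectors and the $e_j$ with $j\in Z$. We check the hypotheses of Proposition \ref{construction}.

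Project $\Gamma$ onto the coordinates in $Z$ together with one marked and one unmarked coordinate from each $S_l$. This sends the generators of $\Sigma$ to a basis of the target, so they form a basis of a direct summand of $\Gamma$. No edge joins different components of $G[S]$, so by \eqref{commute}, $\lambda$ is trivial on every pair of these generators other than the pairs $u_l,v_l$. An edge of $G[S_l]$ at a marked vertex shows that $\lambda(u_l,v_l)$ is not a root of unity.

Now let $\gamma$ centralise $\Sigma$. If $i\notin S$, choose a neighbour $j\in S$ of $i$ and a generator $\eta$ of $\Sigma$ with $\eta_j\neq0$. Since $\eta_i=0$, \eqref{commute} gives $\gamma_i=0$. Taking $\eta=u_l$ in \eqref{commute} shows that $\gamma$ is constant on each component of $G[S_l]$. Taking $\eta=v_l$, at an edge of that component containing its marked vertex, shows that the constant is zero. Thus $\gamma$ is supported on $Z$ and lies in $\Sigma$.

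Proposition \ref{construction} now gives a simple module of codimension $|Z|+s=r$.
\end{proof}

The two propositions together solve the problem for these tori.

\begin{theorem}\label{formula}
Let $A$ be a quantum torus of rank $n$ with independent parameters and graph $G$. Then $A$ has a simple module of Gelfand-Kirillov dimension $n-r$ if and only if $G$ has a dominating set $S$ such that
\[
\min\{z(S)+1,\ c(S)\}\leq r\leq c(S).
\]
\end{theorem}

\begin{remark}
A complete graph gives $\mc{C}(A)=\{1\}$, and a star gives $\mc{C}(A)=\{1,n-1\}$. For independent parameters, these are the two extreme cases recalled in the introduction.
\end{remark}

\section{Simple modules over quantum affine spaces with independent parameters}\label{affine}

The simple modules over $A^+$ are sorted by the set of generators which annihilate them. This is the familiar stratification of a quantum affine space by quantum tori \cite{GL}. The smaller strata turn out to fill all of the gaps found in Section \ref{tori}.

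\begin{theorem}
Suppose that $\q$ has independent parameters and that its graph has exactly $n'>0$ nonisolated vertices. Then the Gelfand-Kirillov dimensions of the simple $A^+$-modules are exactly $0,1,\ldots,n'-1$.
\end{theorem}

\begin{proof}
Let $M$ be a simple $A^+$-module. Each $x_i$ is normal, so it acts either as zero or bijectively. If $X$ indexes the generators which act bijectively, then $M$ is a simple $A_X$-module, of the same dimension by Lemma \ref{dimension}. The isolated vertices of $G$ act as scalars, so every free set consists of nonisolated vertices. By \eqref{trivialbound}, the set of all nonisolated vertices cannot be free. Hence $\GKdim M\leq n'-1$.

Conversely, suppose that $X\neq\emptyset$, that $G[X]$ has no isolated vertices, and that $1\leq r\leq c(X)$. Apply the proof of Proposition \ref{sufficient} to the torus $A_X$, with $S=X$. We obtain a simple module $M=mA_X$ of dimension $|X|-r$, with $m(x^{u_l}+x^{v_l})=m$ for all $l$. We claim that $M$ is simple over $B=A_X\cap A^+$.

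For $i\in S_l$, the $i$th coordinates of $u_l$ and $v_l$ are positive, so $m\in mBx_i$. As $x_i$ is normal, we get $mBx_i=mB$ for all $i\in X$. Hence $mB=M$, and $M$ is a noetherian $B$-module. For any $B$-submodule $M'$, the ascending chain of $B$-submodules $M'x_i^{-t}$, for $t\geq0$, must stop, which forces $M'x_i^{-1}=M'$. So $M'$ is an $A_X$-submodule, and the claim follows. Since $B$ is a factor algebra of $A^+$, Lemma \ref{dimension} gives a simple $A^+$-module of dimension $|X|-r$.

It remains to choose $X$ and $r$ with $|X|-r=d$, for a given $d$ with $1\leq d\leq n'-1$. List the components of $G$ with at least two vertices as $K_1,K_2,\ldots$, and write
\[
d+1=|K_1|+\cdots+|K_{t-1}|+h,\qquad 1\leq h\leq|K_t|.
\]
Let $X$ consist of $K_1,\ldots,K_{t-1}$ and a connected subset of $K_t$ of size $\max\{h,2\}$. If $h\geq2$, take $r=1$. If $h=1$, then $c(X)=t\geq2$ and we take $r=2$. Finally, the value $0$ is attained by the module on which every $x_i$ acts as zero.
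\end{proof}

\section{The possible sets of codimensions}\label{sets}

We assume in this section that $\K$ is not algebraic over a finite field. Then $\K^\times$ has infinite rank, so every finite graph is the graph of a matrix with independent parameters and with $q_{ij}=1$ for nonadjacent $i,j$. By \eqref{commute}, the corresponding torus is simple exactly when the graph has no isolated vertices.

\begin{proposition}\label{multipartite}
Let $R$ be a finite set of positive integers containing $1$, and let $n\geq\max\{2,\sum_{r\in R}r\}$. Then there is a simple quantum torus $A$ of rank $n$ with $\mc{C}(A)=R$.
\end{proposition}

\begin{proof}
Partition $I$ into one part of size $r$ for each $r\in R\setminus\{1\}$, together with singletons. There is at least one singleton, and there are at least two parts. Let $G$ be the graph in which two vertices are adjacent when they lie in different parts. It has no isolated vertices, so the corresponding torus $A$ is simple.

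A subset of a single part is dominating exactly when it is the whole part, and its range then consists of its size alone. A subset which meets two parts induces a connected subgraph with an edge, so its range is $\{1\}$. Theorem \ref{formula} gives $\mc{C}(A)=R$.
\end{proof}

In terms of dimensions, this says that for any nonempty finite set $D$ of integers and all sufficiently large $t$, there is a simple quantum torus whose simple modules have dimensions exactly $\{d+t\mid d\in D\}$. Allowing central generators, we reach the main result.

\begin{theorem}\label{main}
Let $\K$ be an algebraically closed field which is not algebraic over a finite field. A set $R$ of integers is the set of codimensions of the simple modules over some quantum torus of positive rank over $\K$ if and only if $R$ is a nonempty finite set of positive integers. If such a set $R$ contains $1$, then the torus can be chosen simple.
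\end{theorem}

\begin{proof}
The condition is necessary by \eqref{trivialbound}, and Proposition \ref{multipartite} covers the case $1\in R$. In general, put $k=\min R-1$. Take the graph which Proposition \ref{multipartite} provides for the set $\{r-k\mid r\in R\}$, and add $k$ isolated vertices. The dominating sets of the new graph are those of the old one with all of the new vertices adjoined. Both $z(S)$ and $c(S)$ increase by $k$, so Theorem \ref{formula} shows that the new torus has set of codimensions $R$.
\end{proof}

\end{document}
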